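\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\LL}{\mathrm{L}}

\begin{document}

\title[Obstructions to embedding universality]{Obstructions to embedding universality\\ for group II$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chifan, Drimbe and Ioana asked whether every separable II$_1$ factor embeds into a group factor. We construct a II$_1$ factor with property (T) which embeds into no twisted von Neumann algebra of a group with rapid decay. For arbitrary groups, and for factors with a Cartan subalgebra, we show that embedding universality is equivalent to a uniform sparse approximation property, and that the exact form of this property is false. More precisely, we find seven unitaries generating the hyperfinite II$_1$ factor which cannot all have unconditionally bounded Fourier series, in any such embedding. We also settle the purely algebraic version of the question, in the negative, over every field. The original question, for arbitrary groups and arbitrary embeddings, remains open.
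\end{abstract}

\maketitle

\section{Introduction and statement of main results}

A family of II$_1$ factors is called {\it embedding universal} if each separable II$_1$ factor embeds into one of its members. Ozawa proved that a countable family of separable factors is never embedding universal \cite{Oz04}. Neither is the family of factors with the Haagerup property, by the work of Connes and Jones on property (T) \cite{CJ85}. In the opposite direction, Chifan, Drimbe and Ioana showed that the factors with property (T) form an embedding universal family \cite{CDI23}.

They asked whether the same holds for the factors $\LL(G)$ of countable icc groups \cite[Remark 1.1]{CDI23}. Ma recently proved that ultraproduct II$_1$ factors do not embed into group von Neumann algebras \cite{Ma26}. These factors are not separable, and the question is recorded there as open. It is also unknown whether the factors with a Cartan subalgebra are embedding universal, as noted by Nishikawa \cite{Ni26}. As $\LL(G)$ sits inside the crossed product of a Bernoulli action, a negative answer to the second question would give one to the first.

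This paper does not settle either question in full. We prove negative answers under a restriction on the group (Theorem \ref{A}) and under a restriction on the embedding (Theorem \ref{C}). Theorem \ref{B} identifies what is left to decide.

Fix a nondecreasing function $\omega:[0,\infty)\to[1,\infty)$ with $\log\omega(r)=o(r)$. We say that a countable group $G$ has {\it $\omega$-decay} if there are a length function $\ell$ on $G$ and $C\geq1$ such that
\begin{equation}\label{decay}
\Big\|\sum_g f(g)\lambda_g\Big\|\leq C\,\omega(Cr)\,\|f\|_2
\end{equation}
whenever $f:G\to\mathbb C$ is finitely supported in $\{\ell\leq r\}$. Every group with the rapid decay property \cite{Ha79,Jo90} has $\omega$-decay for $\omega(r)=e^{\sqrt r}$.

\begin{main}\label{A}
For every such $\omega$, there is a II$_1$ factor $M$ with property (T) none of whose amplifications embeds into a twisted group von Neumann algebra $\LL_c(G)$, where $G$ has $\omega$-decay and $c\in\mathrm Z^2(G,\mathbb T)$.

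In particular, the factors of groups with rapid decay are not embedding universal.
\end{main}

The groups with rapid decay include infinite Kazhdan groups, since they include all hyperbolic groups. They also include uncountably many finitely generated groups \cite{AD12}. Thus neither of the two obstructions recalled above applies to this family.

We turn to arbitrary groups. A {\it monomial} in $\LL(G)$ is a scalar multiple of a canonical unitary $u_g$. A {\it monomial} in a factor $N$ with a given Cartan subalgebra $A$ is a product $av$, where $a\in A$ and $v$ is a unitary normalizing $A$. An element is {\it $q$-sparse} if it is a sum of at most $q$ monomials.

\begin{main}\label{B}
Let $\mathcal C$ be either the family of factors of countable icc groups, or the family of separable II$_1$ factors with a Cartan subalgebra. The following are equivalent.
\begin{enumerate}
\item $\mathcal C$ is embedding universal.
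\item For every $k\geq1$ and $\varepsilon>0$ there is $q\geq1$ with the following property. Given unitaries $y_1,\dots,y_k$ in any tracial von Neumann algebra, there are $N\in\mathcal C$, a tracial von Neumann algebra containing $\{y_1,\dots,y_k\}''$ and $N$, and $q$-sparse elements $z_1,\dots,z_k\in N$ such that $\max_i\|y_i-z_i\|_2\leq\varepsilon$.
\item Condition (2) holds with $q$ allowed to depend on $y_1,\dots,y_k$.
\end{enumerate}
\end{main}

So universality would force a single bound $q$ to work for unitary matrices of all sizes. Our next result shows that (2) fails for $\varepsilon=0$, even if sparsity is relaxed considerably.

An operator on $\ell^2(\Omega)$ is {\it regular} if the matrix formed by the moduli of its entries is also bounded on $\ell^2(\Omega)$. Accordingly, $x=\sum_g\widehat x(g)u_g\in\LL(G)$ is {\it regular} if $\sum_g|\widehat x(g)|u_g$ is bounded. These are the elements of unconditional type in the sense of Lafforgue's completions \cite{La02}, and they include $\ell^1(G)$. A separable factor with a Cartan subalgebra is the twisted algebra of an equivalence relation $\mathcal R$ \cite{FM77}. We call one of its elements {\it regular} if the modulus of its kernel defines a bounded operator on $\LL^2(\mathcal R)$. In both settings, sparse elements are regular.

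\begin{main}\label{C}
The hyperfinite II$_1$ factor $R$ is generated by unitaries $v_1,\dots,v_7$ with the following properties.
\begin{enumerate}
\item The $*$-algebra generated by $v_1,\dots,v_7$ has no non-zero representation by regular operators on $\ell^2(\Omega)$, for any set $\Omega$.
\item Let $R\subset N$, where $N$ is the von Neumann algebra of any countable group, or any separable II$_1$ factor with a Cartan subalgebra. Then at least one $v_i$ is not regular.
\end{enumerate}
Moreover, there are a Kazhdan group $\Gamma$ and a representation $\pi$ of $\Gamma$ generating a II$_1$ factor $M$ such that no embedding of $M$ into such an $N$ makes $\pi(\Gamma)$ consist of regular elements.
\end{main}

\begin{remark}
Ozawa proved that $\prod_n\mathbb M_n(\mathbb C)$ does not embed into the uniform Roe algebra of a uniformly locally finite metric space \cite{Oz23}; see also \cite{Ni26}. That result allows norm limits of sparse matrices, but it concerns a non-separable algebra. Theorem \ref{C} concerns finitely many operators, and holds for every multiplicity and every choice of basis.
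\end{remark}

The same method answers the algebraic form of the embedding question.

\begin{main}\label{D}
Let $\mathbb K$ be any field. There is a non-zero finitely generated unital $\mathbb K$-algebra $\mathcal A$ which has no non-zero homomorphism into an algebra of matrices over $\mathbb K$, of any size, in which each matrix has a bounded number of non-zero entries per column. In particular, every homomorphism from $\mathcal A$ into a group algebra, a semigroup algebra or a Steinberg algebra over $\mathbb K$ is zero.
\end{main}

For group algebras in characteristic zero, an example is given by the Weyl algebra, because of the trace. The Weyl algebra also gives an obstruction for Steinberg algebras \cite{BHN25}. However, it acts on polynomials by matrices of the kind excluded in Theorem \ref{D}.

\subsection*{Comments on the proofs}
Theorems \ref{A} and \ref{B} start from the wreath-like product construction of \cite{CIOS23,CDI23}. It places any sequence of unitaries at prescribed elements $g_n$ of one fixed Kazhdan group. A minimax argument shows that $\pi(g_n)$ can be recovered from approximations of the generators by a polynomial that does not depend on $\pi$ (Lemma \ref{decode}). The degree of this polynomial depends on $n$, but the amplification of the error does not. We may therefore choose the $n$-th unitary after the $n$-th polynomial, and diagonalize.

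For Theorem \ref{A} we take these unitaries to be irreducible representations of $\mathrm{SL}_3(\mathbb Z)$ of very large dimension $D$. The use of such representations goes back to Wassermann \cite{Wa91}. We show that any approximation of them yields a polynomial of degree $O(\log D)$ whose operator norm exceeds its $2$-norm by a factor of order $D^{1/4}$ (Proposition \ref{spike}). This is incompatible with subexponential decay.

Theorems \ref{C} and \ref{D} rest on a different idea. A matrix entry of a product of two operators is a sum over intermediate basis vectors. We impose relations which force the entries of words of length $2n$ to be highly entangled between the two halves of the word. Then exponentially many intermediate vectors must contribute to each entry, and the growth rate of the supports drops by a fixed amount from length $n$ to length $2n$. This cannot happen at all dyadic scales. The relations are built from universal entanglers \cite{HLW06,CDJYY08}. The accounting over scales resembles the information transfer method for data structure lower bounds \cite{PD06}.

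\begin{remark}
The last argument uses that the moduli of matrix entries are submultiplicative. An approximation in $\|\cdot\|_2$ gives no control on the moduli of the entries that it discards. This is why Theorem \ref{C} does not refute condition (2) of Theorem \ref{B} for $\varepsilon>0$.
\end{remark}

\section{Preliminaries}

\subsection{Property (T)}
All inclusions of tracial von Neumann algebras are trace preserving. Let $\Gamma$ be a Kazhdan group with a finite generating set $S$. There is $K\geq1$ such that
\begin{equation}\label{gap}
4\|\xi-\xi_0\|^2\leq K\sum_{s\in S}\|\rho(s)\xi-\xi\|^2
\end{equation}
for every unitary representation $\rho$ and vector $\xi$, where $\xi_0$ is the projection of $\xi$ onto the invariant vectors \cite{BHV08}. The right side then also bounds $\|\rho(g)\xi-\xi\|^2$, for every $g\in\Gamma$.

Let $Q\subset N$ be tracial von Neumann algebras and $\pi:\Gamma\to\mathcal U(N)$ a homomorphism. The Jones projection $e_Q\in\LL^2(\langle N,e_Q\rangle)$ satisfies $\|ue_Qu^*-e_Q\|_2^2=2\|u-E_Q(u)\|_2^2$ for $u\in\mathcal U(N)$. Hence
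\begin{equation}\label{jones}
\|\pi(g)-E_Q(\pi(g))\|_2^2\leq K\sum_{s\in S}\|\pi(s)-E_Q(\pi(s))\|_2^2,\quad\text{for every }g\in\Gamma.
\end{equation}
A II$_1$ factor generated by a representation of $\Gamma$ has property (T) \cite{CJ85}.

\subsection{Extending representations to Kazhdan groups}
We need the following combination of Theorem 2.2(1), Lemma 3.3 and Proposition 3.8 of the first arXiv version of \cite{CDI23}. The groups in it were constructed in \cite{CIOS23}.

\begin{theorem}\label{cdi}
Every finitely generated group $A$ is contained in a Kazhdan group $\Gamma$ with the following property. Let $\pi:A\to\mathcal U(Q)$ be a homomorphism generating a tracial von Neumann algebra $Q\neq\mathbb C$. Then $\pi$ extends to a homomorphism $\Gamma\to\mathcal U(M)$ generating a II$_1$ factor $M\supset Q$.
\end{theorem}

We combine this with the classical embedding trick of Higman, Neumann and Neumann.

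\begin{lemma}\label{universal}
There are a Kazhdan group $\Gamma$ and a sequence $(g_n)_{n\geq1}\subset\Gamma$ with the following property. For every sequence of unitaries $(y_n)$ generating a tracial von Neumann algebra $Q$, there are a II$_1$ factor $M\supset Q$ and a homomorphism $\pi:\Gamma\to\mathcal U(M)$ such that $\pi(\Gamma)''=M$ and $\pi(g_n)=y_n$ for all $n$.
\end{lemma}

{\it Proof.} Let $A$ be the free group on $a,b,v$. Put $a_n=b^nab^{-n}$ and $g_n=va_nv^{-1}a_n^{-1}$, and let $\Gamma\supset A$ be given by Theorem \ref{cdi}.

In $Q*\LL(\langle a,b\rangle)$, the elements $a_n$ are free Haar unitaries. So are the elements $y_na_n$. Indeed, a non-trivial reduced word in them is obtained from a non-trivial reduced word in the $a_n$ by inserting elements of $Q$. Split each inserted element into a scalar and an element of trace zero. This writes the word as a linear combination of alternating products of centered elements, so its trace is zero.

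The tracial HNN extension \cite{Ue05,FV12} now provides a unitary $v$, in a larger tracial von Neumann algebra, with $va_nv^*=y_na_n$ for all $n$. We obtain a representation of $A$ sending $g_n$ to $y_n$, to which Theorem \ref{cdi} applies.
\hfill$\blacksquare$

In Sections \ref{uniform} and \ref{rapid}, $\Gamma$ denotes this group, and $S$ and $K$ are as in \eqref{gap}. Given $k$, we re-index the sequence $(g_n)$ as $(g_{j,i})$, with $j\geq1$ and $1\leq i\leq k$.

\section{Uniform approximation}\label{uniform}

Let $\mathcal P$ be the set of non-commutative $*$-polynomials $P$ in variables $(X_s)_{s\in S}$ such that $\|P(x)\|\leq1$ for every tuple $x$ of contractions. This set is convex.

\begin{lemma}\label{decode}
For every $g\in\Gamma$ and $\delta>0$ there is $P\in\mathcal P$ such that
$$\|\pi(g)-P(x)\|_2^2\leq K\sum_{s\in S}\|\pi(s)-x_s\|_2^2+\delta,$$
for every tracial von Neumann algebra $N$, every homomorphism $\pi:\Gamma\to\mathcal U(N)$ and every tuple of contractions $x=(x_s)_{s\in S}$ in $N$.
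\end{lemma}

{\it Proof.} Let $\mathfrak B$ be the universal unital C$^*$-algebra generated by a representation of $\Gamma$ and contractions $X_s$. Let $\mathcal T$ be its compact convex set of tracial states. For $P\in\mathcal P$ and $\varphi\in\mathcal T$ put
$$\Phi(P,\varphi)=\varphi(|g-P|^2)-K\sum_{s\in S}\varphi(|s-X_s|^2).$$
This function is convex in $P$, and it is affine and continuous in $\varphi$.

Fix $\varphi$, and let $Q$ be the von Neumann algebra generated by the $X_s$ in the GNS representation. By Kaplansky's density theorem, $E_Q(g)$ is a $\|\cdot\|_2$-limit of elements of $\mathcal P$. Since $\|s-E_Q(s)\|_2\leq\|s-X_s\|_2$, inequality \eqref{jones} gives $\inf_P\Phi(P,\varphi)\leq0$.

By compactness there are $P_1,\dots,P_m\in\mathcal P$ with $\min_l\Phi(P_l,\varphi)<\delta$ for all $\varphi\in\mathcal T$. Thus the compact convex set $\{(\Phi(P_l,\varphi))_l\mid\varphi\in\mathcal T\}$ is disjoint from $[\delta,\infty)^m$. Separating these two sets gives a probability vector $(t_l)$ with $\sum_lt_l\Phi(P_l,\varphi)<\delta$ for all $\varphi$. By convexity, $P=\sum_lt_lP_l$ satisfies the conclusion.
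\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{B}}
Monomials are closed under products and adjoints, and they span a weakly dense $*$-subalgebra. It is clear that (2) implies (3).

Assume that (1) holds and that (2) fails for some $k$ and $\varepsilon$. Let $P_{j,i}$ be given by Lemma \ref{decode} for $g_{j,i}$ and $\delta=\varepsilon^2/2$. Choose $q_j$ such that $P_{j,1}(x),\dots,P_{j,k}(x)$ are $q_j$-sparse whenever all the $x_s$ are $j$-sparse. For each $j$, choose unitaries $y_{j,1},\dots,y_{j,k}$ for which the conclusion of (2) fails with $q=q_j$, and place these tuples in a tensor product.

Lemma \ref{universal} gives a separable factor $M=\pi(\Gamma)''$ with $\pi(g_{j,i})=y_{j,i}$. By (1), $M\subset N$ for some $N\in\mathcal C$. By Kaplansky's density theorem, there are $j\geq1$ and $j$-sparse contractions $x_s\in N$ with $K\sum_s\|\pi(s)-x_s\|_2^2\leq\varepsilon^2/2$. Then $P_{j,i}(x)$ is $q_j$-sparse and $\|y_{j,i}-P_{j,i}(x)\|_2\leq\varepsilon$, for every $i$. This is a contradiction, so (1) implies (2).

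Finally, assume (3). By Lemma \ref{universal}, it is enough to embed a II$_1$ factor $M=\pi(\Gamma)''$ into a member of $\mathcal C$. Apply (3) to the tuple $(\pi(s))_{s\in S}$ with $\varepsilon$ small. We find $N\in\mathcal C$ and a tracial von Neumann algebra containing $M$ and $N$ in which, by \eqref{jones}, $\|E_N(\pi(g))\|_2\geq1/2$ for all $g\in\Gamma$.

By Popa's intertwining theorem \cite[Theorem 2.1 and Corollary 2.3]{Po06}, a non-zero corner of $M$ embeds unitally into a corner of $N$. Hence $M$ embeds into an amplification $N^t$. If $N$ has a Cartan subalgebra, then so does $N^t$. If $N=\LL(G)$, then $N^t\subset N^t\overline\otimes R\cong N\overline\otimes R\cong\LL(G\times S_\infty)$, where $S_\infty$ is the group of finitary permutations. This proves (1).
\hfill$\blacksquare$

\section{Groups with rapid decay}\label{rapid}

Fix generators $s_1,\dots,s_k$ of the Kazhdan group $\mathrm{SL}_3(\mathbb Z)$, and let $K_0\geq1$ be a constant as in \eqref{gap} for them. Put
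$$\eta=\frac1{4kK_0},\qquad\varepsilon_0=\frac\eta8,\qquad m(D)=\lceil2\eta^{-1}\log D\rceil.$$
The group $\mathrm{SL}_3(\mathbb Z)$ has irreducible unitary representations of arbitrarily large finite dimension, coming from its quotients $\mathrm{SL}_3(\mathbb F_p)$.

Let $U_1,\dots,U_k\in\mathbb M_D(\mathbb C)$ be the images of the generators in such a representation. Let $z_1,\dots,z_k$ be contractions in a tracial von Neumann algebra $(N,\tau)$. On $\mathbb M_D(\mathbb C)\otimes N$ we use the trace $\Theta=\Tr\otimes\tau$, so that $\Theta(1)=D$. We consider the self-adjoint contraction
$$T=\frac1k\sum_{i=1}^k\operatorname{Re}(\overline{U_i}\otimes z_i).$$

The next lemma bounds the top spectral subspace of $T$, with no assumption on the $z_i$. Its proof is a variant of the Powers--St\o rmer argument.

\begin{lemma}\label{monogamy}
The projection $f=1_{[1-\eta,1]}(T)$ satisfies $\Theta(f)\leq2/D$.
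\end{lemma}

{\it Proof.} We may assume that $f\neq0$. We work in $\mathbb M_D(\mathbb C)\otimes(\mathbb M_D(\mathbb C)\otimes N)$ with the trace $\Theta'=\Tr\otimes\Theta$, and write $V_i=U_i\otimes1\otimes1$. Let $(e_{ab})$ be the standard matrix units. Define
$$J=\sum_{a=1}^De_{1a}\otimes(e_{1a}\otimes1)f,$$
and let $J=vh$ be its polar decomposition. The left support of $J$ lies under $e_{11}\otimes e_{11}\otimes1$, so the support of $h$ has trace at most $1$. For $z\in N$ we have
$$J^*(1\otimes1\otimes z)J=\sum_{a,b}e_{ab}\otimes f(e_{ab}\otimes z)f.$$
Taking $z=1$ gives $(\Tr\otimes\mathrm{id})(h^2)=f$, and thus $\|h\|_2^2=\Theta(f)$. Taking $z=z_i$ gives
$$\Theta(f(\overline{U_i}\otimes z_i))=\Theta'(V_i^*hw_ih),\quad\text{where }w_i=v^*(1\otimes1\otimes z_i)v.$$
Since $\|w_i\|\leq1$, the Cauchy--Schwarz inequality yields
$$|\Theta'(V_i^*hw_ih)|\leq\|h^{1/2}V_i^*h^{1/2}\|_2\,\|h^{1/2}w_ih^{1/2}\|_2\leq\Theta'(hV_ihV_i^*)^{1/2}\,\|h\|_2.$$
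Now $\Theta(fT)\geq(1-\eta)\|h\|_2^2$. Averaging over $i$ and using the concavity of the square root, we get $\frac1k\sum_i\Theta'(hV_ihV_i^*)\geq(1-\eta)^2\|h\|_2^2$. Therefore
$$\sum_{i=1}^k\|V_ihV_i^*-h\|_2^2\leq4k\eta\,\|h\|_2^2.$$

Let $c=D^{-1}(\Tr\otimes\mathrm{id})(h)\geq0$. By irreducibility, $1\otimes c$ is the projection of $h$ onto the vectors fixed by all $\mathrm{Ad}(V_i)$. Inequality \eqref{gap} and the choice of $\eta$ give $\|h-1\otimes c\|_2^2\leq\frac14\|h\|_2^2$. Hence $D\,\Theta(c^2)=\|1\otimes c\|_2^2\geq\frac34\Theta(f)$.

By Kadison's inequality, $c^2\leq D^{-1}(\Tr\otimes\mathrm{id})(h^2)=D^{-1}f$, and so $c\geq D^{1/2}c^2$. Consequently,
$$\Theta'(h)=D\,\Theta(c)\geq D^{3/2}\,\Theta(c^2)\geq\tfrac34D^{1/2}\,\Theta(f).$$
On the other hand, the bound on the support of $h$ gives $\Theta'(h)\leq\|h\|_2=\Theta(f)^{1/2}$. We conclude that $\Theta(f)\leq16/(9D)$.
\hfill$\blacksquare$

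\begin{proposition}\label{spike}
Let $\theta:\mathbb M_D(\mathbb C)\to N$ be a $*$-homomorphism with $p=\theta(1)\neq0$. Assume that $\operatorname{Re}\tau(\theta(U_i)^*z_i)\geq(1-\varepsilon_0)\tau(p)$ for every $i$. Then $b=\big(\frac{1+T}2\big)^{m(D)}$ is non-zero and satisfies
$$\|b\|\geq\tfrac12D^{1/4}\,\Theta(b^2)^{1/2}.$$
\end{proposition}

{\it Proof.} Write $m=m(D)$. The projection $e=D^{-1}\sum_{a,a'}e_{aa'}\otimes\theta(e_{aa'})$ satisfies $e(\overline{U_i}\otimes\theta(U_i))=e$ and $(\Tr\otimes\mathrm{id})(e)=p/D$. It follows that
$$\Theta(e(\overline{U_i}\otimes z_i))=\Theta(e(1\otimes\theta(U_i)^*z_i))=D^{-1}\tau(\theta(U_i)^*z_i).$$
Thus $\Theta(eT)\geq(1-\varepsilon_0)\Theta(e)$, and the spectrum of $T$ meets $[1-\varepsilon_0,1]$. Hence
$$\|b\|\geq(1-\varepsilon_0/2)^m\geq\exp(-\varepsilon_0m)\geq\exp(-1/8)\,D^{-1/4}.$$
By Lemma \ref{monogamy}, $\Theta(b^2)\leq2/D+D(1-\eta/2)^{2m}\leq3/D$. Since $\exp(-1/8)>\sqrt3/2$, the conclusion follows.
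\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{A}}
Let $P_{j,i}$ be given by Lemma \ref{decode} for $g_{j,i}$ and $\delta=1/j$. Let $d_j\geq1$ bound the degrees of $P_{j,1},\dots,P_{j,k}$. Since $m(D)=O(\log D)$ and $\log\omega(r)=o(r)$, we can choose an irreducible representation of $\mathrm{SL}_3(\mathbb Z)$ whose dimension $D_j$ satisfies
\begin{equation}\label{large}
j\,\omega\big(j^2d_j\,m(D_j)\big)<\tfrac12D_j^{1/4}.
\end{equation}
Let $U_{j,1},\dots,U_{j,k}\in\mathbb M_{D_j}(\mathbb C)$ be the images of the generators. Lemma \ref{universal}, applied in $\overline\otimes_j\mathbb M_{D_j}(\mathbb C)$, gives a II$_1$ factor $M=\pi(\Gamma)''$ with $\pi(g_{j,i})=U_{j,i}$. This factor has property (T).

Suppose that an amplification of $M$ embeds into $\LL_c(G)$, where $G$ has $\omega$-decay. Then there is a non-zero $*$-homomorphism $\theta:M\to\mathbb M_n(\LL_c(G))$, for some $n$. The target is a twisted group algebra of $(\mathbb Z/n\mathbb Z)^2\times G$, and this group also has $\omega$-decay. We may thus assume that $n=1$.

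Let $\ell$ and $C$ be as in \eqref{decay}. Put $p=\theta(1)$, and define a representation $\pi':\Gamma\to\mathcal U(\LL_c(G))$ by $\pi'(g)=\theta(\pi(g))+1-p$. Choose contractions $x_s\in\LL_c(G)$ with finite Fourier support such that
$$K\sum_{s\in S}\|\pi'(s)-x_s\|_2^2\leq\varepsilon_0^2\,\tau(p)/2.$$
Fix $j\geq C$ such that $1/j\leq\varepsilon_0^2\tau(p)/2$ and all the $x_s$ are supported in $\{\ell\leq j\}$.

The contractions $z_i=P_{j,i}(x)$ are supported in $\{\ell\leq jd_j\}$ and satisfy $\|\pi'(g_{j,i})-z_i\|_2\leq\varepsilon_0\tau(p)^{1/2}$. This implies that $\operatorname{Re}\tau(\theta(U_{j,i})^*z_i)\geq(1-\varepsilon_0)\tau(p)$. Proposition \ref{spike} therefore gives a non-zero finite sum $b=\sum_gb_g\otimes u_g$, with $b_g\in\mathbb M_{D_j}(\mathbb C)$, such that $\|b\|\geq\frac12D_j^{1/4}\Theta(b^2)^{1/2}$. It is supported in $\{\ell\leq jd_jm(D_j)\}$.

On the other hand, the triangle inequality on $\ell^2(G,\mathbb C^{D_j})$ gives $\|b\|\leq\|\sum_g\|b_g\|\lambda_g\|$. Also, $\sum_g\|b_g\|^2\leq\sum_g\Tr(b_g^*b_g)=\Theta(b^2)$. By \eqref{decay},
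$$\|b\|\leq j\,\omega\big(j^2d_jm(D_j)\big)\,\Theta(b^2)^{1/2}.$$
This contradicts \eqref{large}.
\hfill$\blacksquare$

\section{Entangled words}\label{entangled}

\subsection{Entanglers}
We regard an element of $\mathbb K^D\otimes\mathbb K^D$ as a $D\times D$ matrix. It then has a rank and, if $\mathbb K=\mathbb C$, a trace norm $\|\cdot\|_1$. Statements like the following are well known in quantum information theory \cite{HLW06,CDJYY08}. We include the short proofs.

\begin{lemma}\label{entangler}
Let $D\geq2$.
\begin{enumerate}
\item There is a unitary $U$ on $\mathbb C^D\otimes\mathbb C^D$ such that $|\langle U\varphi,\psi\rangle|\leq12D^{-1/2}\|\varphi\|_1\|\psi\|_1$, for all $\varphi,\psi$.
\item For every field $\mathbb K$, there is a linear map $U$ on $\mathbb K^D\otimes\mathbb K^D$ such that $\rk\varphi+\rk U\varphi\geq D/4$, for all $\varphi\neq0$.
\end{enumerate}
\end{lemma}

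{\it Proof.} (1) By the singular value decomposition, it suffices to treat $\varphi=\xi_1\otimes\xi_2$ and $\psi=\xi_3\otimes\xi_4$, with $\xi_1,\dots,\xi_4$ unit vectors. The unit sphere of $\mathbb C^D$ has a $\frac18$-net with at most $17^{2D}$ points. The supremum of $|\langle U\varphi,\psi\rangle|$ is at most twice its maximum over vectors from the net.

For Haar distributed $U$ and fixed unit vectors $\varphi,\psi$, the probability that $|\langle U\varphi,\psi\rangle|\geq6D^{-1/2}$ is at most $\exp(-36(D^2-1)/D)\leq\exp(-27D)$. As $17^8<\exp(27)$, a union bound finishes the proof.

(2) Let $r$ be the largest integer less than $D/4$. Call $U$ bad if there is $\varphi\neq0$ such that $\varphi$ and $U\varphi$ both have rank at most $r$. We must find a map which is not bad.

If $|\mathbb K|=q$ is finite, there are at most $q^{2rD}$ matrices of rank at most $r$. For uniformly random $U$ and fixed $\varphi\neq0$, the vector $U\varphi$ is uniformly distributed. So $U$ is bad with probability at most $q^{4rD-D^2}<1$.

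If $\mathbb K$ is infinite, we work over its algebraic closure. The triples $(U,\varphi,\psi)$ with $\varphi\neq0$, $U\varphi=\psi$ and $\rk\varphi,\rk\psi\leq r$ form a variety of dimension at most $4rD+D^4-D^2<D^4$. Hence the bad maps are not Zariski dense, whereas the $\mathbb K$-rational maps are.
\hfill$\blacksquare$

\subsection{Entangled algebras}
For $j\geq1$, put $n_j=2^j$ and $D_j=2^{n_j}$. We identify $\mathbb K^{\{0,1\}^{2n_j}}$ with $\mathbb K^{D_j}\otimes\mathbb K^{D_j}$ by cutting words in the middle. Let $U_j$ be a linear map on this space, written as $(U_j\varphi)(w)=\sum_{w'}U_j(w,w')\varphi(w')$.

Given elements $s_0,s_1,r_0,r_1$ of an algebra and a word $w=w_1\cdots w_n\in\{0,1\}^n$, we write $s_w=s_{w_1}\cdots s_{w_n}$ and $r_w=r_{w_n}\cdots r_{w_1}$.

\begin{definition}\label{def}
A unital algebra $\mathcal A$ is {\it $(U_j)$-entangled} if it contains a finite set $F\supset\{s_0,s_1,r_0,r_1\}$ and elements $t_j$, $j\geq1$, such that
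\begin{enumerate}
\item $s_0r_0+s_1r_1=1$,
\item $t_js_w=\sum_{w'}U_j(w,w')s_{w'}$, for every $w\in\{0,1\}^{2n_j}$, and
\item $t_j$ is a sum of at most $2^j$ products of at most $5j$ elements of $F$.
\end{enumerate}
\end{definition}

Iterating (1) gives
\begin{equation}\label{one}
\sum_{w\in\{0,1\}^n}s_wr_w=1,\quad\text{for every }n\geq1.
\end{equation}

\begin{lemma}\label{exist}
For any $\mathbb K$ and $(U_j)$, there is a non-zero finitely generated $(U_j)$-entangled algebra. If $\mathbb K=\mathbb C$ and every $U_j$ is unitary, then $R$ has seven generating unitaries which generate a $(U_j)$-entangled $*$-algebra.
\end{lemma}

{\it Proof.} Let $W$ be the vector space with basis $\{0,1\}^{\mathbb Z}$. Let $e^{(i)}_{ab}$ be the matrix units acting on the $i$-th coordinate, and let $u$ be the shift with $ue^{(i)}_{ab}u^{-1}=e^{(i+1)}_{ab}$. For $w,w'\in\{0,1\}^n$, let $e_{w,w'}$ be the corresponding matrix unit on the coordinates $0,\dots,n-1$.

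Put $\sigma_a=e^{(0)}_{a0}u$ and $\rho_a=u^{-1}e^{(0)}_{0a}$, for $a\in\{0,1\}$. With the conventions above, we have $\sigma_w=e_{w,0^n}u^n$ and $\rho_w=u^{-n}e_{0^n,w}$, so that $\sigma_w\rho_{w'}=e_{w,w'}$. The operator $T_j=\sum_{w,w'}U_j(w,w')e_{w',w}$ satisfies $T_j\sigma_w=\sum_{w'}U_j(w,w')\sigma_{w'}$.

Let $\kappa_j=1^{j-1}0\in\{0,1\}^j$. The idempotents $e_{\kappa_j,\kappa_j}$ are pairwise orthogonal, and at most one of them is non-zero on any basis vector. We may therefore define an operator on $W\otimes W$ by
$$y=\sum_{j\geq1}T_j\otimes e_{\kappa_j,\kappa_j}.$$
Let $s_a=\sigma_a\otimes1$, $r_a=\rho_a\otimes1$ and $t_j=T_j\otimes1$. Let $F$ consist of $y$ and the elements $s_a$, $r_a$, $1\otimes\sigma_a$, $1\otimes\rho_a$. Conditions (1) and (2) of Definition \ref{def} hold. Condition (3) follows from
$$t_j=\sum_{w\in\{0,1\}^j}(1\otimes\sigma_w\rho_{\kappa_j})\,y\,(1\otimes\sigma_{\kappa_j}\rho_w).$$

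For the second assertion, let $R_0=(\overline\otimes_{\mathbb Z}\mathbb M_2(\mathbb C))\rtimes\mathbb Z$ be the crossed product by the shift. Then $R_0\overline\otimes R_0\cong R$ by \cite{Co76}, and the same formulas make sense in this factor. Each $T_j$ is unitary and $\sum_je_{\kappa_j,\kappa_j}=1$, so the series for $y$ converges strongly to a unitary. Let $\alpha,\beta$ be unitaries generating the copy of $\mathbb M_2(\mathbb C)$ at the coordinate $0$. The required unitaries are $y$, together with $x\otimes1$ and $1\otimes x$ for $x\in\{u,\alpha,\beta\}$.
\hfill$\blacksquare$

\subsection{The loss of growth at each scale}
Let $\mathcal A$ be $(U_j)$-entangled, and let $\pi$ be a homomorphism from $\mathcal A$ into an algebra of $\Omega\times\Omega$ matrices. We assume either that all these matrices have finite columns, or that all are regular operators on $\ell^2(\Omega)$. Then the sums below are finite or absolutely convergent. For $z,x\in\Omega$, define the vector
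$$\Psi_n(z,x)=\big(\pi(s_w)(z,x)\big)_{w\in\{0,1\}^n}.$$
For $n=n_j$, matrix multiplication and Definition \ref{def}(2) give
\begin{align}
\Psi_{2n}(z,x)&=\sum_{z'\in\Omega}\Psi_n(z,z')\otimes\Psi_n(z',x),\label{product}\\
U_j\Psi_{2n}(z,x)&=\sum_{z'\in\Omega}\pi(t_j)(z,z')\,\Psi_{2n}(z',x).\label{move}
\end{align}

\begin{proposition}\label{regular}
Assume that each $U_j$ is as in Lemma \ref{entangler}(1). If $\pi(\mathcal A)$ consists of regular operators on $\ell^2(\Omega)$, then $\pi=0$.
\end{proposition}

{\it Proof.} In this proof, $|X|$ denotes the entrywise modulus of a matrix $X$, and inequalities between matrices are entrywise. Choose $L\geq1$ with $\||\pi(a)|\|\leq L$ for all $a\in F$. By Definition \ref{def}(3), we have $\||\pi(t_j)|\|\leq2^jL^{5j}$.

Let $H_n$ be the matrix with entries $\|\Psi_n(z,x)\|_2$, and let $h_n=\|H_n\|$. Since $H_n\leq\sum_w|\pi(s_w)|$, we have $h_n<\infty$. Since $|\pi(s_w)|\leq H_n$, identity \eqref{one} gives
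\begin{equation}\label{lower}
\|\pi(1)\|\leq(2L)^nh_n.
\end{equation}

Let $n=n_j$, and let $B=H_nH_n$ be the matrix product. By \eqref{product}, $\|\Psi_{2n}(z,x)\|_1\leq B(z,x)$. Now take the inner product of \eqref{move} with $U_j\Psi_{2n}(z,x)$. As $U_j$ is unitary, Lemma \ref{entangler}(1) gives
$$H_{2n}(z,x)^2\leq12\cdot2^{-n/2}\,B(z,x)\,\big(|\pi(t_j)|B\big)(z,x).$$
Therefore $H_{2n}\leq2\cdot2^{-n/4}\,(B+|\pi(t_j)|B)$. Taking norms, we get
$$h_{2n}\leq2\cdot2^{-n/4}\,(1+2^jL^{5j})\,h_n^2.$$

Suppose that $\pi(1)\neq0$. By \eqref{lower}, the numbers $a_j=n_j^{-1}\log h_{n_j}$ are finite and bounded below. But the last inequality says that
$$a_{j+1}\leq a_j-\tfrac18\log2+O(j2^{-j}),$$
so $a_j\to-\infty$. This contradiction shows that $\pi(1)=0$, and hence that $\pi=0$.
\hfill$\blacksquare$

\begin{proposition}\label{sparse}
Assume that each $U_j$ is as in Lemma \ref{entangler}(2). If every matrix in $\pi(\mathcal A)$ has a bounded number of non-zero entries per column, then $\pi=0$.
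\end{proposition}

{\it Proof.} Let $q\geq1$ bound the number of non-zero entries in each column of $\pi(a)$, for $a\in F$. Then the columns of $\pi(t_j)$ have at most $q_j=2^jq^{5j}$ non-zero entries. Put
$$c_n=\max_{x\in\Omega}|\{z\mid\Psi_n(z,x)\neq0\}|\leq(2q)^n.$$
Let $n=n_j$ and fix $x$. By \eqref{product} and \eqref{move}, respectively,
$$\sum_z\rk\Psi_{2n}(z,x)\leq c_n^2\quad\text{and}\quad\sum_z\rk U_j\Psi_{2n}(z,x)\leq q_j\sum_{z'}\rk\Psi_{2n}(z',x).$$
By Lemma \ref{entangler}(2), each $z$ with $\Psi_{2n}(z,x)\neq0$ contributes at least $2^n/4$ to the sum of the two left sides. Thus
$$c_{2n}\leq4\cdot2^{-n}(1+q_j)\,c_n^2.$$

If $\pi(1)\neq0$, then $c_n\geq1$ for all $n$, by \eqref{one}. The numbers $a_j=n_j^{-1}\log c_{n_j}$ are then non-negative and satisfy $a_{j+1}\leq a_j-\frac12\log2+O(j2^{-j})$, which is impossible.
\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{C}}
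Choose the $U_j$ by Lemma \ref{entangler}(1). Let $v_1,\dots,v_7\in R$ be given by Lemma \ref{exist}, and let $\mathcal A$ be the $*$-algebra that they generate. Part (1) is Proposition \ref{regular}.

To prove (2), suppose that $R\subset N$ and that every $v_i$ is regular. The regular elements form a $*$-algebra, so all of $\mathcal A$ is regular. If $N=\LL(G)$, then its action on $\ell^2(G)$ contradicts (1).

If $N$ has a Cartan subalgebra, then $N$ is the twisted von Neumann algebra of a countable p.m.p.\ equivalence relation $\mathcal R$ on a space $(X,\mu)$ \cite{FM77}. It acts by decomposable operators on
$$\LL^2(\mathcal R)=\int_X^\oplus\ell^2([x]_{\mathcal R})\,\mathrm d\mu(x).$$
The entries of the fibers of an element have the same moduli as its kernel. So almost every fiber of a regular element is a regular operator. As $\mathcal A$ has countable dimension, almost every fiber carries a unital representation of $\mathcal A$ by regular operators. This again contradicts (1).

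For the last assertion, apply Theorem \ref{cdi} to the representation of $\mathbb F_7$ defined by $v_1,\dots,v_7$. We get a Kazhdan group $\Gamma$ and a II$_1$ factor $M=\pi(\Gamma)''\supset R$ such that $\pi(\Gamma)$ contains $v_1,\dots,v_7$. Now use (2).
\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{D}}
Choose the $U_j$ by Lemma \ref{entangler}(2), and let $\mathcal A$ be given by Lemma \ref{exist}. The first assertion is Proposition \ref{sparse}.

The algebra of a semigroup acts faithfully, by left multiplication, on the algebra of the monoid obtained by adjoining a unit. Each semigroup element acts with one non-zero entry per column. The Steinberg algebra of an ample groupoid $\mathcal G$ \cite{St10} acts faithfully, by convolution, on the vector space with basis $\mathcal G$. It is spanned by the indicator functions of compact open bisections, and these act with at most one non-zero entry per column. In both cases, the first assertion applies.
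\hfill$\blacksquare$

\end{document}
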